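\documentclass{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,natbib,hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cov}{\mathrm{cov}}

\begin{document}
\title{Out-of-bag conformal prediction\\ without the factor of two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Out-of-bag conformal methods train and calibrate a bagged ensemble on the same $n$ observations. Their assumption-free guarantee is marginal coverage $1-2\alpha$, although they usually cover at $1-\alpha$. We prove that out-of-bag scores can replace a holdout set, for every data distribution and every base learner, if each prediction aggregates $k=o(n/\log n)$ members by a piecewise rational rule. Means, medians and quantile regression forests with bounded leaves are such rules. Scoring a test point with the out-of-bag members of a random training point then gives coverage $1-\alpha-o(1)$ conditionally on the training data, and a matching upper bound in the absence of ties. The guarantee is uniform over levels, tuning parameters and subgroups, and needs no stability, boundedness, continuity or inflation. The condition on $k$ is sharp up to the logarithm: if $k/n\to\infty$, the miscoverage can approach $1/4$ however small $\alpha$ is. The worst-case coverage error is $\sqrt{k/n}$ up to logarithms when scores have finite precision, or when the $k$ members are drawn from a pool of at least $\sqrt{nk}$.
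\end{abstract}

\section{Introduction}
A prediction is more useful when it comes with a set that is likely to contain the truth. Conformal prediction supplies such sets for any model, but its cheapest form needs observations that the model has not seen. A bagged ensemble appears to have these for free, since each observation is left out by many of its members. In this paper, we determine when out-of-bag (OOB) predictions can be trusted like predictions on a holdout set.

Formally, let $Z_i=(X_i,Y_i)$, $i\in[n+1]$, be i.i.d.\ from an arbitrary distribution $P$ on $\cZ=\mathcal X\times\mathcal Y$. Let $\cD$ consist of $Z_1,\dots,Z_n$ and the randomness used in training. A prediction set $C(\cdot)$ has \emph{training-conditional} coverage
\[
\cov(\cD):=\PP(Y_{n+1}\in C(X_{n+1})\mid\cD).
\]
Marginal validity is the requirement $\E\,\cov(\cD)\ge1-\alpha$. A user who trains once wants more, namely that $\cov(\cD)$ itself is close to $1-\alpha$. Split conformal prediction achieves this by withholding data from training \citep{vovk2012}. Full conformal prediction and the jackknife+ withhold nothing, but for general algorithms they have no such guarantee \citep{bian2023}.

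OOB calibration of prediction sets was proposed for random forests by \citet{johansson2014}. \citet{kim2020} combined it with the jackknife+ and proved marginal coverage $1-2\alpha$ when the number of members is binomial. \citet{gupta2019} extended this to arbitrary nested sets, and introduced QOOB, which is built on quantile regression forests. They list three limitations of QOOB: the factor of two, the restriction to real responses, and the cost of $n$ aggregations per test point.

Later work has removed the factor of two at a price. \citet{zhang2020} and \citet{wang2023} obtain nominal coverage for forests under conditions on the distribution and on the prediction errors. Bagging stabilizes any learner with bounded output \citep{soloff2024,barber2026}, and stability gives training-conditional coverage for intervals that are inflated by a chosen amount \citep{liang2025}. \citet{gasparin2026} obtains marginal coverage $1-\alpha$ for the jackknife+ by drawing its level at random from roughly $(0,2\alpha)$; this guarantee is one-sided and not training-conditional. Rolling conformal prediction \citep{cheng2026} is training-conditionally valid for sequentially trained models, but at level $1-2\alpha$.

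We now describe our result in the simplest case. Train $k$ regression functions on half-samples, with any algorithm, and let $\widehat\mu_{-i}$ be the mean of those that did not see $Z_i$. Let $\widehat t$ be the usual conformal quantile of the residuals $|Y_i-\widehat\mu_{-i}(X_i)|$. For a test point $x$, draw $I$ uniformly from $[n]$ and report
\[
[\widehat\mu_{-I}(x)-\widehat t,\ \widehat\mu_{-I}(x)+\widehat t\,].
\]
The use of a random training index is due to \citet{bostrom2017}; see also \citet{linusson2020}. As \citet{kim2020} note, the exchangeability argument for validity does not apply to such methods. We show that $\cov(\cD)\ge1-\alpha-o_P(1)$ whenever $k\log n=o(n)$, uniformly over all distributions and algorithms, and that this is false when $k/n\to\infty$. Thus Monte Carlo noise, usually seen as a nuisance, is what makes the procedure valid in the worst case.

\subsection{Organization and contributions}
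The paper is organized as follows.
\begin{enumerate}
\item In Section~\ref{sec:setup}, we define OOB calibration of nested sets and state our condition on the aggregation rule. The user can check it without looking at the data or the base learner.
\item In Section~\ref{sec:main}, we state the main theorem, a uniform law of large numbers for OOB scores with explicit rates.
\item In Section~\ref{sec:coverage}, we deduce nominal training-conditional coverage, also after tuning and within subgroups. The method allows any response space and uses one aggregation per test point, so it addresses all three limitations above. We also show that the cross-conformal rule of QOOB has training-conditional coverage $1-2\alpha-o_P(1)$, and that this rule can miss $1-\alpha$.
\item In Section~\ref{sec:lower}, we give lower bounds for the rate and for the admissible number of members.
\end{enumerate}
The proofs not given in the text are in Appendix~\ref{app:proofs}. Throughout, $n\ge4$, and $C,c$ are positive absolute constants. All maps are assumed measurable.

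\section{Out-of-bag calibration of nested sets}\label{sec:setup}
Fix integers $1\le k\le N$ and a number $q\in(0,1)$. The ensemble is built as follows.
\begin{enumerate}
\item For each $j\in[N]$ independently, draw a seed $\xi_j$ from a fixed distribution. The seed determines a size $s_j\in[1,(1-q)n]$. Draw the bag $B_j$ uniformly among ordered tuples of $s_j$ distinct indices in $[n]$.
\item Fit the member $f_j=\mathcal A(Z_{B_j},\xi_j)$, a function from $\cZ$ to $\R^d$. The base learner $\mathcal A$ is arbitrary.
\item For each $i\in[n]$ independently, draw a uniform $k$-subset $S_i\subseteq[N]$, and set $O_i:=\{j\in S_i:i\notin B_j\}$.
\end{enumerate}
The ordinary OOB construction is the case $N=k$. Subsampling corresponds to a constant size. For the bootstrap, the seed also records which of the $n$ draws coincide. A bootstrap sample has more than $3n/4$ distinct indices with probability at most $e^{-cn}$, so we may take $q=1/4$ after discarding an event of probability $Ne^{-cn}$.

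A \emph{score} is a real function $r(z;u_1,\dots,u_K)$ that is symmetric in the outputs $u_j\in\R^d$, for $0\le K\le k$. For a set $O$ of members, write $r(z;O):=r(z;(f_j(z))_{j\in O})$. The associated nested sets are $\mathcal F_t(x;O):=\{y:r((x,y);O)\le t\}$. Let $\widehat t$ be the $\lceil(1-\alpha)(n+1)\rceil$-th smallest of the OOB scores $R_i:=r(Z_i;O_i)$, or $\infty$ if that rank exceeds $n$. Our prediction set is
\begin{equation}\label{eq:set}
C(x):=\mathcal F_{\widehat t}(x;O_I),\qquad I\sim\mathrm{Unif}[n].
\end{equation}
The index $I$ is drawn afresh for each test point and is not part of $\cD$.

We call a score \emph{$D$-tame}, where $D\ge2$, if the following holds. Fix $z$ and all outputs but one, say $u$. Then there is a list of at most $D$ polynomials in $u$, of degree at most $D$, such that on each set where their signs are constant, the score is a ratio of two polynomials from the list, with nonzero denominator. The coefficients are unrestricted, and our bounds depend on $D$ only through $\log D$. Table~\ref{tab:scores} gives examples.

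\begin{table}[t]
\centering
\caption{Tame scores. A bar is an average over members, $\widehat\sigma^2$ is the variance of their predictions, and $\gamma>0$ is a constant.}\label{tab:scores}
\begin{tabular}{llll}\hline
Score & Output of a member & $d$ & $D$\\\hline\hline
$|y-\text{mean, median or trimmed mean}|$ & $\widehat\mu_j(x)$ & $1$ & $O(1)$\\
$(y-\bar\mu(x))^2/(\widehat\sigma^2(x)+\gamma)$ & $\widehat\mu_j(x)$ & $1$ & $O(1)$\\
$\max\{\bar q_\beta(x)-y,\ y-\bar q_{1-\beta}(x)\}$ & two quantiles & $2$ & $O(1)$\\
The same with forest quantiles (QOOB) & a leaf with $\le\ell$ responses & $2\ell$ & $O(2^\ell k^2\ell^2)$\\
$|\bar F(y\mid x)-1/2|$ (distributional) & $\widehat F_j(y\mid x)$ & $1$ & $O(1)$\\
$-\bar p(y\mid x)$ (classification, density) & $\widehat p_j(y\mid x)$ & $1$ & $O(1)$\\\hline
\end{tabular}
\end{table}

Only the QOOB row needs comment. Each tree reports $\ell$ atoms and their weights. The forest quantile \citep{meinshausen2006} is the smallest atom at which the averaged distribution function reaches $\beta$. Fix all trees but one. The order of the atoms is determined by $O(k^2\ell^2)$ affine functions. Each value of the distribution function is a multiple of a subset sum of the $\ell$ free weights, plus one of at most $k\ell+1$ constants. Comparing these with $\beta$ and $1-\beta$ identifies both quantiles, and $O(k^2\ell^2)$ further affine functions identify the maximum.

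\section{Out-of-bag scores behave like holdout scores}\label{sec:main}
Let $\{r_\theta\}_{\theta\in\Theta}$ be a finite family of scores, for instance the QOOB scores for a grid of nominal levels $\beta$. Let $\cG\ni\cZ$ be a countable class of subsets of $\cZ$ with finite VC dimension. Define
\begin{align*}
\widehat F(\theta,G,t)&:=\frac1n\sum_{i=1}^n\one\{Z_i\in G,\ r_\theta(Z_i;O_i)\le t\},\\
F(\theta,G,t)&:=\PP(Z_{n+1}\in G,\ r_\theta(Z_{n+1};O_I)\le t\mid\cD),
\end{align*}
and $\Delta:=\sup_{\theta,G,t}|\widehat F-F|$. With one score and $\cG=\{\cZ\}$, this is the Kolmogorov distance between the OOB scores and the test score of the trained ensemble. Set
\[
\rho:=\frac{kd}{qn},\qquad\Lambda:=\log(nD|\Theta|),\qquad v:=1+\mathrm{VC}(\cG).
\]

\begin{thm}\label{thm:main}
Suppose every $r_\theta$ is $D$-tame. The following hold for all $P$, all $\mathcal A$ and all $N\ge k$.
\begin{enumerate}[label=(\alph*)]
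\item We have
\[
\E\Delta\le Cv\Lambda^2\Big(\rho^{1/2}+\rho^{1/4}\sqrt{k/N}\Big).
\]
In particular, $\E\Delta\le Cv\Lambda^2\sqrt\rho$ when $N\ge\sqrt{nk}$.
\item If $d,q,v,|\Theta|$ are fixed, $D$ is polynomial in $n$, and $k\log n=o(n)$, then $\E\Delta\to0$ uniformly in $P,\mathcal A,N$.
\item If $|\Theta|=1$, $\cG=\{\cZ\}$, and the score takes values in a fixed set of at most $D$ numbers, then $\E\Delta\le C\Lambda^{3/2}\sqrt\rho$.
\end{enumerate}
\end{thm}
See Appendix~\ref{app:main} for a proof. Rounding a tame score to a fixed grid of $M$ values gives an $O(MD^2)$-tame score, so part (c) covers ordinary forests whose scores have finite precision.

Stability of the predicted values cannot give this theorem. All the scores may lie in an arbitrarily short interval, and then any perturbation can reorder them. We instead compare the \emph{distribution} of an ensemble with that of one which never saw a given block of observations (Lemma~\ref{lem:compare}). The output of a member at a test point may encode its entire bag. However, a tame score can make use of only about $d\log n$ bits of it. When $kd\log n\ll n$, the score therefore cannot tell whether a typical observation was used in training.

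This reasoning is related to the analysis of subsampled queries with few output bits by \citet{blanc2025}, and to the hide-and-seek problem of \citet{shamir2014}. Our outputs are real numbers, so we use a double-sample argument in place of an entropy bound. The step that gives the square-root rate in (a) adapts the dyadic decomposition of \citet{feldman2019} and \citet{bousquet2020}.

\section{Nominal coverage without sample splitting}\label{sec:coverage}
\subsection{Coverage, size and tuning}
Let $\widehat\theta$ be any function of $\cD$, such as the nominal quantile level with the shortest OOB intervals. Let $t^*(u):=\inf\{t:F(\widehat\theta,\cZ,t)\ge u\}$ be the threshold that an oracle knowing $P$ would use with the same ensemble.

\begin{cor}\label{cor:cov}
The set \eqref{eq:set} with score $r_{\widehat\theta}$ satisfies
\[
\cov(\cD)\ge1-\alpha-\Delta,\qquad t^*(1-\alpha-\Delta)\le\widehat t\le t^*(1-\alpha+\Delta+2/n).
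\]
If its OOB scores are distinct, then also $\cov(\cD)\le1-\alpha+\Delta+2/n$.
\end{cor}
\begin{proof}
Suppress $\widehat\theta$ and $\cZ$. We have $\cov(\cD)=F(\widehat t)$ and $\widehat F(\widehat t)\ge1-\alpha$. Without ties, $\widehat F(\widehat t)\le1-\alpha+2/n$. Finally, any $t$ with $\widehat F(t)\ge1-\alpha+2/n$ satisfies $t\ge\widehat t$. Each claim now follows from $|\widehat F-F|\le\Delta$.
\end{proof}

By nestedness, $C(x)$ lies between two oracle sets whose levels tend to $1-\alpha$. Running the method at level $\alpha-\varepsilon$, where $\varepsilon<\alpha$ is a bound on $\E\Delta$, gives marginal coverage at least $1-\alpha$ in finite samples.

Subgroups can be handled by the rule of \citet{barber2021limits}. Let $\widehat t_G$ be the empirical $(1-\alpha)$-quantile of the OOB scores in $G$, or $\infty$ if there are none. Include $y$ when $r_{\widehat\theta}((x,y);O_I)\le\sup_{G\ni(x,y)}\widehat t_G$. Letting $t\to\infty$ shows that the empirical frequency of $G$ is within $\Delta$ of $P(G)$. Hence, simultaneously for all $G\in\cG$ with $P(G)>0$,
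\[
\PP(Y_{n+1}\in C(X_{n+1})\mid\cD,\ Z_{n+1}\in G)\ge1-\alpha-2\Delta/P(G).
\]

\subsection{Cross-conformal aggregation does not attain $1-\alpha$}
QOOB takes $N=k$ and replaces \eqref{eq:set} by
\begin{equation}\label{eq:cross}
C^{\texttt{OOB}}(x):=\Big\{y:\sum_{i=1}^n\one\{R_i<r((x,y);O_i)\}<(1-\alpha)(n+1)\Big\}.
\end{equation}
Theorem~\ref{thm:main} gives this set a training-conditional guarantee. The guarantee passes to the jackknife+-after-bootstrap interval, which contains it.

\begin{cor}\label{cor:cross}
Let $r$ be $D$-tame, and let $\varepsilon$ be the bound of Theorem~\ref{thm:main}(a) with $v=|\Theta|=1$ and with $(d,D)$ replaced by $(2d,3D^4)$. Then \eqref{eq:cross} satisfies $\E(1-2\alpha-\cov(\cD))_+\le3\sqrt\varepsilon$.
\end{cor}

It is natural to hope that the factor of two in Corollary~\ref{cor:cross} also disappears. It cannot be replaced by one. The reason is that averaged conformal $p$-values are not uniform, a phenomenon studied by \citet{linusson2017}.

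\begin{prop}\label{prop:cross}
Let $\alpha\le1/2$, and use half-samples and the absolute residual of the mean. There is a sequence of problems with $N=k\to\infty$ and $k\log n=o(n)$ along which the miscoverage of \eqref{eq:cross} converges to a limit exceeding $1.16\alpha$.
\end{prop}
See Appendix~\ref{app:cross} for proofs of both statements.

\section{Too many members destroy validity}\label{sec:lower}
The dependence on $k$ in Theorem~\ref{thm:main} is unavoidable, even for marginal coverage.

\begin{thm}\label{thm:lower}
Let $\alpha\in(0,1/2)$, let $n$ be even, and use half-samples and the absolute residual of the mean.
\begin{enumerate}[label=(\alph*)]
\item For all $N\ge k\ge16\log n$, there are $P$ and $\mathcal A$ for which \eqref{eq:set} has marginal miscoverage at least
\[
\alpha+c\,\alpha(1-2\alpha)\min\Big\{1,\sqrt{\frac{k}{n\log n}}\Big\}-\frac{C_\alpha}{\sqrt n},
\]
where $C_\alpha$ depends only on $\alpha$. This remains true for the score rounded to a suitable grid of $O(n^2)$ values.
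\item If $k/n\to\infty$, there are $P$ and $\mathcal A$ for which the marginal miscoverage is at least $1/4-o(1)$.
\end{enumerate}
\end{thm}
See Appendix~\ref{app:lower} for a proof. By Corollary~\ref{cor:cov}, the excess miscoverage is a lower bound on $\E\Delta$. So the rate $\sqrt{k/n}$ in Theorem~\ref{thm:main} is optimal up to logarithms. A large pool is harmless, since only the number of members aggregated in one prediction matters.

Some restriction on the score is also needed. A real output can encode a whole bag, and $C\log n$ half-samples omitting $i$ reveal all other observations with high probability. An unrestricted score can therefore imitate any symmetric leave-one-out algorithm.

\section{Conclusion}
We showed that a bagged ensemble can be calibrated on its own training data, whatever its base learner, if each prediction aggregates somewhat fewer than $n$ members. This gives training-conditional coverage at the nominal level, and permits tuning and subgroup calibration on the same data.

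Our results have limitations. The constants are not optimized, and the bounds are not numerically informative for a few hundred observations. The set \eqref{eq:set} is randomized; fixing $I$ once preserves its marginal coverage, but our training-conditional statement averages over $I$. For quantile regression forests, the bounds deteriorate with the leaf size. Finally, for $N=k$ and scores of infinite precision, the upper and lower bounds have exponents $1/4$ and $1/2$, and we do not know which is correct.

\appendix
\section{Proofs}\label{app:proofs}
\subsection{Auxiliary lemmas}
Call a subset of $\R^d$ \emph{$M$-simple} if membership in it is determined by the signs of at most $M$ polynomials of degree at most $M$. We use Warren's bound in the following form \citep{goldberg1995}: $m\ge d$ polynomials of degree at most $M$ in $d$ variables realize at most $(8eMm/d)^d$ sign vectors in $\{-,0,+\}^m$. The first lemma is a version of Dudley's packing argument.

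\begin{lem}\label{lem:net}
Let $\nu$ be a distribution on $M$-simple subsets of $\R^d$, and let $L\ge1$. There is a set $\mathcal N\subset\R^d$ with $\log|\mathcal N|\le2d\log(32eM^2L)$ such that every $u$ has a $u'\in\mathcal N$ with $\nu\{E:\one_E(u)\ne\one_E(u')\}\le1/L$.
\end{lem}
\begin{proof}
Suppose $e^{dy}\ge2$ points are pairwise at distance more than $1/L$ in this pseudometric. By a union bound, $\lceil2Ldy\rceil$ sets drawn from $\nu$ separate all pairs with positive probability. The points then have distinct sign vectors for at most $MdL(2y+1)$ polynomials. Warren's bound gives $e^y\le8eM^2L(2y+1)\le32eM^2Le^{y/2}$, so $y\le2\log(32eM^2L)$. Take $\mathcal N$ to be a maximal separated set.
\end{proof}

The next lemma is the central step. Let $W$ be independent of $Z_1,\dots,Z_n$, write $\cV=(Z_1,\dots,Z_n,W)$, and fix $m\ge1$. For each $j\in[K]$, fix:
\begin{itemize}
\item a set $A_j\subseteq[m]$ of size $a_j$, and an integer $s_j$ with $\max\{a_j,1\}\le s_j\le n-2m$;
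\item a map $T_j$ into $\R^{d_j}$, whose arguments are an ordered tuple of $s_j$ observations, $W$, and $(Z_i)_{i\in[m]\setminus A_j}$.
\end{itemize}
Let $U_j$ be the value of $T_j$ on $Z_B$, where $B$ is a uniform ordered tuple of $s_j$ distinct indices with $B\cap[m]=A_j$. Define $U_j'$ in the same way with $B\cap[m]=\emptyset$. All these tuples are independent of each other and of $\cV$.

\begin{lem}\label{lem:compare}
Let $\Psi(u_1,\dots,u_K)\in\{0,1\}$ depend on $\cV$ in any way. Suppose that $\{u_j:\Psi=1\}$ is $M$-simple for every $j$ and all values of the other arguments. Put
\[
\eta:=\log(nM)\sum_{j=1}^K\frac{n\,d_ja_j}{s_j(n-s_j)}.
\]
Then
\begin{align}
\E\Psi(U)&\le2\,\E\Psi(U')+C\eta,\label{eq:comp1}\\
\E\big(\E[\Psi(U)-\Psi(U')\mid\cV]\big)^2&\le C\eta.\label{eq:comp2}
\end{align}
\end{lem}
\begin{proof}
We show that for every function $\lambda$ of $\cV$ with values in $[-1,1]$,
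\begin{equation}\label{eq:dv}
\E[\lambda\Psi(U)]\le\E\log\E[e^{\lambda\Psi(U')}\mid\cV]+C\eta.
\end{equation}
Taking $\lambda=1$ and using $\log(1+(e-1)p)\le2p$ gives \eqref{eq:comp1}. Next take $\lambda=\E[\Psi(U)-\Psi(U')\mid\cV]$. Hoeffding's lemma bounds the logarithm by $\lambda\E[\Psi(U')\mid\cV]+\lambda^2/8$. Hence $\frac78\E\lambda^2\le C\eta$, which is \eqref{eq:comp2}.

\emph{Replacing one member at a time.} Define
\[
\Phi_j:=\log\E\big[e^{\lambda\Psi(U_1,\dots,U_j,U'_{j+1},\dots,U'_K)}\,\big|\,\cV,U_1,\dots,U_j\big].
\]
Then \eqref{eq:dv} is a bound on $\E(\Phi_K-\Phi_0)$. Fix $j$, drop it from $a_j,s_j,d_j$, and call $\omega=(\cV,U_1,\dots,U_{j-1})$ the \emph{context}. Let
\[
\pi(\omega,u):=\PP\big(\Psi(U_1,\dots,U_{j-1},u,U'_{j+1},\dots,U'_K)=1\mid\omega\big),
\]
and $\psi(\omega,u):=\log(1+(e^\lambda-1)\pi(\omega,u))-\Phi_{j-1}$. Then $\Phi_j-\Phi_{j-1}=\psi(\omega,U_j)$, and
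\begin{equation}\label{eq:psi}
|\psi|\le1,\qquad\E[e^{\psi(\omega,U_j')}\mid\omega]=1,\qquad|\psi(\omega,u)-\psi(\omega,u')|\le2|\pi(\omega,u)-\pi(\omega,u')|.
\end{equation}
If $a=0$, then $U_j$ and $U'_j$ have the same law given $\omega$, and $\E\psi(\omega,U_j)\le0$ by Jensen's inequality. Assume from now on that $a\ge1$.

\emph{Relabeling.} Let $\mathcal P=A_j\cup\{m+1,\dots,n\}$. Generate the data indexed by $\mathcal P$ as $Z_i=\widetilde Z_{\tau(i)}$, where the $\widetilde Z$'s are i.i.d.\ and $\tau$ is an independent uniform permutation of $\mathcal P$. Condition on the $\widetilde Z$'s, on $W$, and on $(Z_i)_{i\in[m]\setminus A_j}$. Then $A:=(\tau(i))_{i\in A_j}$ is a uniform ordered $a$-tuple in $\mathcal P$, and the context is drawn from some kernel given $A$.

In the new labels, $U_j$ and $U'_j$ are the same fixed function $T$ of their bags. Given $A$ and $\omega$, the bag of $U_j$ is uniform among $s$-tuples containing the entries of $A$. The bag of $U_j'$ is uniform among $s$-tuples avoiding them.

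\emph{A double sample.} Put $L=\lfloor\min\{s,|\mathcal P|-s\}/a\rfloor\ge1$. Draw a uniform ordered $s$-tuple $B$ from $\mathcal P$. Then draw, uniformly, $L$ disjoint $a$-tuples inside $B$ and $L$ disjoint $a$-tuples outside $B$. From these, draw contexts $\omega_l^+$ (inside) and $\omega_l^-$ (outside), independently from the kernel. For each $l$, the pairs $(\omega_l^+,T(B))$ and $(\omega_l^-,T(B))$ have the laws of $(\omega,U_j)$ and $(\omega,U_j')$.

Let $g(x,y)=x-y-y^2/3$. Since $e^y\ge1+y+y^2/3$ for $y\ge-1$, \eqref{eq:psi} gives
\begin{align*}
\E\psi(\omega,U_j)&=\E\frac1L\sum_{l}\Big[\psi(\omega_l^+,T(B))+1-e^{\psi(\omega_l^-,T(B))}\Big]\\
&\le\E\sup_{u\in\R^d}\frac1L\sum_{l}g\big(\psi(\omega_l^+,u),\psi(\omega_l^-,u)\big).
\end{align*}
The last expression does not involve $B$. The joint law of the $2L$ tuples is invariant under permutations of $\mathcal P$, so they form a uniform sequence of disjoint tuples. We may therefore swap each pair $(\omega_l^+,\omega_l^-)$ with probability $1/2$, independently, without changing the expectation.

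\emph{Bounding the supremum.} Fix the unordered pairs. Each $\pi(\omega,\cdot)$ is an average of indicators of $M$-simple sets. Apply Lemma~\ref{lem:net} to the equal mixture of these $2L$ distributions of sets. On $[-1,1]^2$, the function $g$ is $\frac53$-Lipschitz in each argument. By \eqref{eq:psi}, restricting the supremum to $\mathcal N$ thus costs at most $7/L$.

We finish with an offset Rademacher bound \citep{liang2015}. For fixed $u$, the $l$-th term is
\[
-\frac{x^2+y^2}{6}+\epsilon_l(x-y)\Big(1+\frac{x+y}{6}\Big),
\]
where $x,y\in[-1,1]$ are fixed and $\epsilon_l$ is a random sign. Its moment generating function at $b>0$ is at most $\exp\{(x^2+y^2)(16b^2/9-b/6)\}$. This is at most $1$ for $b=1/11$. Hence
\[
\E\psi(\omega,U_j)\le\frac{11\log|\mathcal N|+7}{L}\le\frac{Cd\log(nM)}{L}.
\]
Finally, $|\mathcal P|-s\ge(n-s)/2$, so $1/L\le4an/(s(n-s))$. Summing over $j$ proves \eqref{eq:dv}.
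\end{proof}

We identify $h=(\theta,G,t)$ with the indicator $\one\{z\in G,\ r_\theta(z;u_1,\dots,u_K)\le t\}$, a function of a point and a list of outputs. Write $\|\cdot\|$ for the supremum of the absolute value over $h$.

\begin{lem}\label{lem:max}
Let $\mu_1,\dots,\mu_g$ each be a difference of two measures of mass at most one on the domain of the functions $h$. For independent random signs $\epsilon_b$,
\[
\E\Big\|\sum_{b=1}^g\epsilon_b\mu_bh\Big\|\le C\Big(v\Lambda\sum_{b=1}^g\|\mu_bh\|^2\Big)^{1/2}+\frac{Cg}{n}.
\]
\end{lem}
\begin{proof}
Let $\nu$ be the average of the $2g$ measures. A class of sets with VC dimension $V$ contains an $\varepsilon$-net in $L_1(\nu)$ of size at most $e(V+1)(2e/\varepsilon)^V$ \citep{haussler1995}. Apply this to $\cG$ and, for each $\theta$, to the nested sets $\{r_\theta\le t\}$. Intersections give a $1/n$-net of the functions $h$ with log-cardinality at most $Cv\Lambda$. Passing to the net costs at most $2g/n$. The maximal inequality for finitely many sub-Gaussian variables gives the first term.
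\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}
We may assume $qn\ge4$, since otherwise $\rho\ge1/4$ and the bounds are trivial. For a $k$-subset $S\subseteq[N]$, let $S^{-i}=\{j\in S:i\notin B_j\}$, and define
\[
\Gamma_S(h):=\frac1n\sum_{i=1}^n\Big[h(Z_i;S^{-i})-\int h(z;S^{-i})\,dP(z)\Big].
\]
This is $\widehat F-F$ for the ordinary ensemble with members $S$. Let $\Gamma^{\rm pool}$ be the average of $\Gamma_S$ over all $k$-subsets, and let $\overline\Gamma=\E[\Gamma_S\mid Z_1,\dots,Z_n]$.

\paragraph{Step 1: one ensemble.} Take $S=[k]$. We claim that for $\varepsilon\in(0,1]$ and every integer $m$ with $16/\varepsilon^2\le m\le qn/2$,
\begin{equation}\label{eq:tail}
\PP(\|\Gamma_S\|>\varepsilon)\le8|\Theta|(2m+1)^ve^{-m\varepsilon^2/8}+Cm^2\Lambda\rho.
\end{equation}
Let $W=(Z'_1,\dots,Z'_n)$ be an independent sample from $P$. For $J\subseteq[n]$ of size $m$, put
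\[
\Gamma'_J(h)=\frac1m\sum_{i\in J}\big[h(Z_i;S^{-i})-h(Z_i';S^{-i})\big].
\]
If $J$ is uniformly random, then given the data and the members, $\Gamma'_J(h)$ has mean $\Gamma_S(h)$ and variance at most $2/m$. On the event $\|\Gamma_S\|>\varepsilon$, choose $h$ with $|\Gamma_S(h)|>\varepsilon$ and apply Chebyshev's inequality. Since the indices are exchangeable, this gives
\[
\PP(\|\Gamma_S\|>\varepsilon)\le2\,\PP(\|\Gamma'_{[m]}\|>\varepsilon/2).
\]

Condition on the seeds and on the sets $A_j=B_j\cap[m]$, which determine $S^{-i}$ for $i\le m$. Member $j$ enters $\Gamma'_{[m]}$ only through $(f_j(Z_i),f_j(Z_i'))_{i\in[m]\setminus A_j}$. Let $U_j$ be this vector, padded to dimension $d_j=2dm$. It has the form required by Lemma~\ref{lem:compare}, because no member is evaluated at an observation in its own bag.

Let $\Psi=\one\{\|\Gamma'_{[m]}\|>\varepsilon/2\}$. Given $\cV$, it depends only on the relative order of $2m$ scores for each $\theta$. Fix all members but one. By tameness, these orders are determined by the signs of the listed polynomials and of the cross products $p_1p_4-p_2p_3$ that compare two ratios. So we may take $M=6m^2D^4|\Theta|$. Since $\E[a_j\mid\xi_j]=ms_j/n$ and $n-s_j\ge qn$, we get $\E\eta\le Cm^2\Lambda\rho$.

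In $\Psi(U')$, the sets $S^{-i}$ are unchanged, but the members are trained outside $[m]$. They are then independent of $(Z_i,Z_i')_{i\le m}$, so each of these pairs may be swapped at random. By Sauer's lemma, the functions $h$ induce at most $|\Theta|(2m+1)^v$ patterns on the $2m$ points. Hoeffding's inequality gives $\E\Psi(U')\le2|\Theta|(2m+1)^ve^{-m\varepsilon^2/8}$. Now \eqref{eq:comp1} proves \eqref{eq:tail}.

Take $m=\lceil C_0v\Lambda/\varepsilon^2\rceil$ with $C_0$ a large constant. If $m\le qn/2$, the first term of \eqref{eq:tail} is at most $1/n$, and
\[
\PP(\|\Gamma_S\|>\varepsilon)\le Cv^2\Lambda^3\rho/\varepsilon^4.
\]
If $m>qn/2$, then $m^2\rho\ge1/2$ and this bound is trivial. Integrating it gives
\begin{equation}\label{eq:one}
\E\|\Gamma_S\|^2\le Cv\Lambda^{3/2}\rho^{1/2}.
\end{equation}

\paragraph{Step 2: the average over ensembles.} We show that
\begin{equation}\label{eq:mean}
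\E\|\overline\Gamma\|\le C\sqrt v\,\Lambda^2\sqrt\rho.
\end{equation}
For $J\subseteq[n]$ with $|J|\le qn$, define a random ensemble as follows. Draw $k$ seeds, and keep each one independently with probability $1-s_j/n$. Give each kept seed a uniform bag from $[n]\setminus J$. Let $H_Jh(z)$ be the expectation of $h$ at $z$ for this ensemble, given the data. Then $H_J$ does not depend on $(Z_i)_{i\in J}$, and
\[
\overline\Gamma(h)=\frac1n\sum_{i=1}^n(\delta_{Z_i}-P)H_{\{i\}}h.
\]
We first claim that for $J\subset J'$ with $|J'|\le qn/4$, and every fixed $z$,
\begin{equation}\label{eq:envelope}
\E\|(H_J-H_{J'})h(z)\|^2\le C\Lambda\rho|J'|.
\end{equation}
By right-continuity in $t$ and monotone convergence, it suffices to treat a finite family of $h$. Let $\Psi$ be the function $h$ at $z$ that attains the maximum, chosen from the data.

Apply \eqref{eq:comp2} to the sample indexed by $[n]\setminus J$, of size $n_1$, with the block $J'\setminus J$, of size $m$. We do so conditionally on the kept seeds and on the intersections of their bags with the block. Here $d_j=d$, and $M=2D^2$ suffices to compare each ratio with $t$. Also $n_1-s_j\ge3qn/4\ge2m$, and $a_j$ has mean $ms_j/n_1$ given the seed. Thus $\E\eta\le C\Lambda\rho m$. Removing the conditioning by Jensen's inequality proves \eqref{eq:envelope}.

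Let $l_*$ be the largest integer with $2^{l_*}\le qn/4$. For $0\le l\le l_*$, partition $[n]$ into consecutive blocks of size $2^l$, the last possibly shorter. There are at most $2n/2^l$ blocks at level $l$. Write $J'$ for the block at the next level that contains $J$. Telescoping gives
\[
n\overline\Gamma(h)=\sum_{J\text{ at level }l_*}\ \sum_{i\in J}(\delta_{Z_i}-P)H_Jh+\sum_{l<l_*}\ \sum_{J\text{ at level }l}\ \sum_{i\in J}(\delta_{Z_i}-P)(H_J-H_{J'})h.
\]
Given the data outside $J$, each innermost sum is an i.i.d.\ empirical process. For $l<l_*$, symmetrization, Lemma~\ref{lem:max} and \eqref{eq:envelope} bound its expected norm by
\[
C\sqrt{v\Lambda\cdot2^l\cdot\Lambda\rho2^l}+C2^l/n\le C2^l\Lambda\sqrt{v\rho}.
\]
So each of these levels contributes at most $C\Lambda\sqrt{v\rho}$ to $\E\|\overline\Gamma\|$, and there are at most $C\Lambda$ of them. At level $l_*$ we use $|H_Jh|\le1$, and the contribution is at most $C\sqrt{v\Lambda/(qn)}$. This proves \eqref{eq:mean}.

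\paragraph{Step 3: parts (a) and (b).} Given the data and all $N$ members, $\widehat F-F$ is an average of $n$ independent terms, one for each $S_i$. Its mean is $\Gamma^{\rm pool}$. Symmetrization and Lemma~\ref{lem:max} give
\begin{equation}\label{eq:pool}
\E\|\widehat F-F-\Gamma^{\rm pool}\|\le C\sqrt{v\Lambda/n}.
\end{equation}
Let $g=\lfloor N/k\rfloor$. As in \citet{hoeffding1963}, $\Gamma^{\rm pool}$ is the average of $g^{-1}\sum_{b\le g}\Gamma_{S(b)}$ over all choices of $g$ disjoint $k$-subsets $S(b)$. For each choice, the summands are i.i.d.\ given the data, with mean $\overline\Gamma$. Convexity, symmetrization, Lemma~\ref{lem:max} and \eqref{eq:one} give
\[
\E\|\Gamma^{\rm pool}-\overline\Gamma\|\le C\sqrt{\frac{v\Lambda}{g}\,\E\|\Gamma_S\|^2}+\frac Cn\le Cv\Lambda^{5/4}\rho^{1/4}\sqrt{k/N}+\frac Cn.
\]
Adding \eqref{eq:mean} and \eqref{eq:pool} proves the bound in (a). If $N\ge\sqrt{nk}$, then $k/N\le\sqrt\rho$, which gives the second claim.

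Convexity and \eqref{eq:pool} also give
\begin{equation}\label{eq:reduce}
\E\Delta\le\E\|\Gamma_S\|+C\sqrt{v\Lambda/n}.
\end{equation}
In the setting of (b), $\Lambda\rho\to0$. Let $n\to\infty$ and then $m\to\infty$ in \eqref{eq:tail}. Since $\|\Gamma_S\|\le1$, this proves (b).

\paragraph{Step 4: part (c).} Fix a partition $\Pi$ of the possible score values into cells. Let $g_i\in\R^\Pi$ have coordinates
\[
g_i(E)=\one\{r(Z_i;S^{-i})\in E\}-\int\one\{r(z;S^{-i})\in E\}\,dP(z),\qquad E\in\Pi.
\]
We claim that the Euclidean norm satisfies
\begin{equation}\label{eq:cells}
\E\Big|\frac1n\sum_ig_i\Big|_2^2\le C\Lambda\rho.
\end{equation}
The diagonal terms contribute at most $2/n$, so it suffices to bound $\E\langle g_1,g_2\rangle$.

Condition on the seeds and on $A_j=B_j\cap\{1,2\}$. Let $W$ consist of the bags with $A_j=\emptyset$. Given $\cV$, the vector $g_1$ depends only on the bags with $A_j=\{2\}$, and $g_2$ only on those with $A_j=\{1\}$. So they are conditionally independent. Let $\gamma_i=\E[g_i\mid\cV]$. Define $\gamma'_i$ in the same way, but with these bags redrawn from $\{3,\dots,n\}$.

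Both $\gamma_1$ and $\gamma_1'$ integrate to zero over $Z_1$, and $\gamma_2'$ does not depend on $Z_1$. The same holds with the indices exchanged. Hence
\[
\E\langle g_1,g_2\rangle=\E\langle\gamma_1-\gamma_1',\gamma_2-\gamma_2'\rangle\le\tfrac12\sum_{i=1}^2\E|\gamma_i-\gamma_i'|_2^2.
\]
Write $\gamma_1-\gamma'_1=\delta(Z_1)-\int\delta\,dP$, where $\delta(z)$ is the difference between the two conditional laws of the cell containing $r(z;S^{-1})$. The function $\delta$ does not depend on $Z_1$. Thus $\E|\gamma_1-\gamma_1'|_2^2\le\int\E|\delta(z)|_1^2\,dP(z)$.

Now $|\delta(z)|_1/2$ is the difference between the two probabilities that the score lies in a union of cells chosen from $\cV$. Apply \eqref{eq:comp2} to this event, with $m=2$, $d_j=d$ and $M=2D^3$. Averaging over the seeds and the $A_j$ gives $\E|\delta(z)|_1^2\le C\Lambda\rho$. The same bound holds for $i=2$, which proves \eqref{eq:cells}.

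Order the at most $D$ score values and take their dyadic partitions, of which there are at most $C\Lambda$. Every initial segment is a disjoint union of at most one cell from each partition. By Cauchy--Schwarz and \eqref{eq:cells}, $\E\|\Gamma_S\|^2\le C\Lambda^3\rho$. Part (c) follows from \eqref{eq:reduce}.\qed

\subsection{Proofs of results in Section~\ref{sec:coverage}}\label{app:cross}
Write $\widehat p(z)=n^{-1}\sum_i\one\{R_i\ge r(z;O_i)\}$. The set \eqref{eq:cross} excludes $z$ exactly when $\widehat p(z)\le\alpha-(1-\alpha)/n$.

\begin{proof}[Proof of Corollary~\ref{cor:cross}]
Fix $z$. The score $z'\mapsto r(z;O)-r(z';O)$ is a $3D^4$-tame function of the outputs $(f_j(z'),f_j(z))\in\R^{2d}$. Theorem~\ref{thm:main} at $t=0$ gives $\E|\widehat p(z)-p(z)|\le\varepsilon$, where
\[
p(z)=\frac1n\sum_{i=1}^nP\{z':r(z';O_i)\ge r(z;O_i)\}.
\]
Given $\cD$, the variable $p(Z_{n+1})$ is an average of valid $p$-values. It is therefore at most $x$ with probability at most $2x$ \citep{vovk2020}. Hence
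\[
1-\cov(\cD)\le2(\alpha+\sqrt\varepsilon)+\PP\big(|\widehat p(Z_{n+1})-p(Z_{n+1})|>\sqrt\varepsilon\mid\cD\big).
\]
By Markov's inequality, the last term has expectation at most $\sqrt\varepsilon$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cross}]
Let $Y=0$ and $X=(\sigma,x_1,\dots,x_J)$. The coordinates are independent, with $\sigma\sim\mathrm{Bernoulli}(\pi)$ and $x_l\sim\mathrm{Unif}[1,2]$. Each member ignores its bag, picks $l\in[J]$ at random, and predicts $\sigma x_l$. An empty set of members predicts $0$. Test points with $\sigma=0$ are always covered.

Fix $k$ and let $n,J\to\infty$. The members use distinct coordinates with probability tending to one. The OOB sets of two distinct indices become independent uniform subsets of $[k]$. Consider a test point with $\sigma=1$, and let $w_1,\dots,w_k$ be its coordinates used by the members, standardized. By Chebyshev's inequality,
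\[
\widehat p=\pi\,\PP\Big(\sum_{j\le k}o_j(w_j'-w_j)\ge0\ \Big|\ w\Big)+O(2^{-k})+o_P(1),
\]
where $w'$ is an independent copy of $w$ and the $o_j$ are independent fair bits.

Given $w$, the sum has mean $-\frac12\sum_jw_j$ and variance $(\frac34+o_P(1))k$ as $k\to\infty$. Its terms are independent and bounded. So the conditional probability converges in law to $\Phi(\zeta/\sqrt3)$, where $\zeta$ is standard normal with distribution function $\Phi$. Along a diagonal sequence with $k$ growing slowly, the miscoverage tends to $\pi\Phi(\sqrt3\,\Phi^{-1}(\alpha/\pi))$. With $\pi=\alpha/\Phi(1/2)$, this equals $\alpha\Phi(\sqrt3/2)/\Phi(1/2)>1.16\alpha$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}\label{app:lower}
Let $Y=\sigma(n+\tau V)$, where $\sigma\sim\mathrm{Bernoulli}(\pi)$ and $V\sim\mathrm{Unif}[0,1]$ are independent. Each member predicts minus the number of nonzero responses in its bag. Let $M_i\in[0,n/2]$ be the average of these counts over $O_i$, or $0$ if $O_i$ is empty. A response $y\ge0$ scored with $O_i$ has score $y+M_i$.

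Put $\sigma_+=\sum_{i\le n}\sigma_i$, $p=n/(2(n-1))\in[1/2,1]$, and $E_i=M_i-p(\sigma_+-\sigma_i)$. Given the $\sigma$'s and $|O_i|\ge1$, the variable $E_i$ is an average of $|O_i|$ independent centered hypergeometric variables. Also $|O_i|\sim\mathrm{Binomial}(k,1/2)$. The inequalities of \citet{hoeffding1963}, applied to $|O_i|$ and to sampling without replacement, give
\begin{equation}\label{eq:hyper}
\PP(|E_i|>x)\le e^{-k/8}+2e^{-kx^2/n}.
\end{equation}

\paragraph{Part (a).} Take $\pi=2\alpha$, $x=\sqrt{2n\log n/k}$ and $\tau=8(1+x)$. Define
\[
w_i=\frac{M_i-p\sigma_+}{\tau}=\frac{E_i-p\sigma_i}{\tau}.
\]
Then $|w_i|\le n$, and $\PP(|w_i|>1/8)\le3/n^2$ by \eqref{eq:hyper}. The $V_i$ are independent of all the $\sigma$'s and $w$'s.

Suppose $\max_i|w_i|\le1/8$, and write $t=n+p\sigma_++\tau b$ with $b\in[1/8,7/8]$. Then
\[
1-F(t)=\frac\pi n\sum_i(1-b+w_i),\qquad1-\widehat F(t)=\frac1n\sum_i\sigma_i\one\{V_i>b-w_i\}.
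\]
The second expression has conditional mean $n^{-1}\sum_i\sigma_i(1-b+w_i)$. Let $\zeta$ be the supremum over $b$ of its absolute deviation from its conditional mean, plus $|\sigma_+/n-\pi|$. Symmetrization and Doob's maximal inequality give $\E\zeta\le C/\sqrt n$. For all such $t$,
\[
\widehat F(t)-F(t)\ge Q-\zeta,\qquad Q:=\frac1n\sum_i(\pi-\sigma_i)w_i.
\]

Let $\mathcal E$ be the event that $\max_i|w_i|\le1/8$ and $\zeta\le\alpha/8$. Its probability is at least $1-C_\alpha/\sqrt n$. On $\mathcal E$, the quantity $1-\widehat F$ is at least $11\alpha/8$ at $b=1/8$, and at most $5\alpha/8$ at $b=7/8$. For $n\ge6/\alpha$, which we may assume, $\widehat t$ therefore lies in this range. Almost surely there are no ties in the range, so on $\mathcal E$,
\[
1-\cov(\cD)\ge\alpha-2/n+Q-\zeta.
\]
Truncating each $w_i$ to $[-1/8,1/8]$ leaves $Q$ unchanged on $\mathcal E$, makes it bounded, and changes its mean by $O(1/n)$. Moreover, $\E[w_i\mid\sigma_1,\dots,\sigma_n]=-p\sigma_i/\tau+O(n2^{-k})$. Hence
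\[
\E[Q\one_{\mathcal E}]\ge\frac{p\pi(1-\pi)}{\tau}-\frac{C_\alpha}{\sqrt n}\ge\frac{\alpha(1-2\alpha)}{\tau}-\frac{C_\alpha}{\sqrt n},
\]
which proves the bound.

All scores lie in $[0,Cn]$. Rounding them up to multiples of $1/n$ raises $\widehat t$ by at most $1/n$. On $\mathcal E$, this raises the coverage by at most $1/(n\tau)$, so the bound persists.

\paragraph{Part (b).} Take $\pi=1/2$ and $\tau=0$. By \eqref{eq:hyper}, $\PP(|E_i|>1/8)\to0$. So all but $o_P(n)$ of the OOB scores are at most $n+p(\sigma_+-1)+1/8$, and so is $\widehat t$ with probability tending to one. With probability $1/4-o(1)$, we have $\sigma_{n+1}=1$, $\sigma_I=0$ and $|E_I|\le1/8$. The test score is then at least $n+p\sigma_+-1/8$, which exceeds the bound on $\widehat t$ because $p\ge1/2$.\qed

\end{document}
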